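\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\cD{\overline{\mathbb{D}}}
\newcommand\cB{\overline{\mathbb{B}}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\hgot{\mathfrak{h}}
\newcommand\dist{\mathrm{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE Complete dense embeddings of Stein manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
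Let $Y$ be a Stein manifold with the density property, such as $\C^n$ for $n>1$, carrying an arbitrary Riemannian metric. We prove that every injective holomorphic immersion of a Stein manifold of smaller dimension into $Y$ can be approximated by complete ones whose images contain a prescribed countable set. This removes the closedness hypothesis from a theorem of Alarc\'on and Forstneri\v c and proves their conjecture on complete dense embeddings. We also show that every compact bordered Riemann surface holomorphically embedded in a complex surface is a uniform limit of complete embedded curves which have the same complex structure and are bounded by Jordan curves.

\smallskip
\noindent{\bf Keywords}\ \ complete complex submanifold, holomorphic embedding, density property, polynomial convexity

\smallskip
\noindent{\bf MSC (2020):}\ \ 32H02; 32E10, 32E20, 32M17, 53A10}
\end{quote}

\section{Introduction}

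An immersion $f\colon X\to Y$ into a Riemannian manifold $(Y,\ggot)$ is called {\em complete} when $f^*\ggot$ is a complete metric, that is, when $f$ sends divergent paths to paths of infinite length. As in \cite{AF1}, the word {\em embedding} stands for any injective immersion, proper or not. A Stein manifold has Varolin's {\em density property} \cite{V1} if its complete holomorphic vector fields generate a dense Lie subalgebra of the algebra of all holomorphic vector fields. The basic example is $\C^n$ for $n>1$.

Alarc\'on and Forstneri\v c \cite[Theorem 1.1]{AF1} proved that a closed complex submanifold of $\C^n$ admits a complete holomorphic embedding in $\C^n$ through any countable set. They conjectured \cite[Conjecture 1.3]{AF1} that a Stein manifold $Y$ with the density property and a complete metric contains complete densely embedded copies of
\begin{itemize}
\item[(a)] the line $\C$, if $\dim Y\ge3$, and
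\item[(b)] every Stein manifold of smaller dimension which embeds properly in $Y$.
\end{itemize}
They have since made progress in two directions. In \cite{AF3} they built labyrinths in such manifolds $Y$ and used them to make foliations with closed leaves complete in any given metric. This is the closest earlier work on (b). In \cite{AF2} they obtained complete dense embeddings in $\C^2$ of the interiors of embedded compact bordered Riemann surfaces, of certain surfaces with countably many boundary curves, and of the complements of suitably chosen Cantor sets.

Our first main result shows that neither closedness nor any control of the ends is needed.

\begin{theorem}\label{th:main}
Let $Y$ be a connected Stein manifold with the density property, endowed with any Riemannian metric, and let $X$ be a connected Stein manifold with $0<\dim X<\dim Y$. Given a countable set $A\subset Y$, every holomorphic embedding $f\colon X\to Y$ can be approximated, uniformly on compacts, by complete holomorphic embeddings $F\colon X\to Y$ with $A\subset F(X)$.

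In particular, $X$ admits a complete holomorphic embedding in $Y$ with dense image if and only if it admits an injective holomorphic immersion in $Y$.
\end{theorem}

The hypotheses on $X$ cannot be dropped. A holomorphic map $\C^2\setminus\{0\}\to\C^3$ extends across the origin, so it is never complete. An equidimensional immersion into $\C^n$ which is complete for the Euclidean metric is a covering map, and hence biholomorphic.

Every $Y$ as in the theorem contains a domain biholomorphic to $\C^n$, where $n=\dim Y$ (see \cite{V2} or \cite[Remark 1.4]{FK}). This gives the following corollary.

\begin{corollary}\label{cor:main}
Both parts of \cite[Conjecture 1.3]{AF1} hold, for every Riemannian metric on $Y$, and part {\rm (a)} also holds when $\dim Y=2$. More generally, every pseudoconvex domain in $\C^k$ with $0<k<\dim Y$ admits a complete holomorphic embedding in $Y$ with dense image.
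\end{corollary}

For example, every domain in $\C$ is the complex structure of a complete densely embedded curve in $\C^2$. We do not decide the classical question whether every open Riemann surface has an injective holomorphic immersion in $\C^2$. Theorem \ref{th:main} shows that completeness and density add no obstruction to it.

The proof in \cite{AF1} pushes the submanifold off a labyrinth by an automorphism, following Alarc\'on, Globevnik, and L\'opez \cite{AGL}; such labyrinths were introduced by Globevnik \cite{G}. Closedness enters twice. It forces divergent paths to cross the labyrinths, and it provides the holomorphic convexity required by the Anders\'en--Lempert theorem. We keep the induction scheme of \cite{AF1} and replace both ingredients.

First, we increase the boundary distance in an embedded analytic polyhedron by a deformation which is uniformly small up to the boundary. Near a face $\{\Re\lambda=0\}$ the deformation is driven by the single function $e^{N\lambda}$, so its injectivity reduces to that of one model disc in $\C^2$. Labyrinths are used only to construct this disc. Second, we show that in positive codimension holomorphic convexity can always be achieved by a perturbation.

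\begin{theorem}\label{th:convex}
Let $X$ and $Y$ be Stein manifolds with $0<\dim X<\dim Y$, and let $K\subset X$ be a compact $\Oscr(X)$-convex set. Every holomorphic embedding of a neighbourhood of $K$ in $Y$ can be approximated, uniformly on a fixed smaller neighbourhood of $K$, by holomorphic embeddings $F$ such that $F(K)$ is $\Oscr(Y)$-convex.
\end{theorem}

The first ingredient does not use automorphisms of the target, and it also yields our second main result. By a {\em compact bordered Riemann surface} we mean a compact connected domain with real analytic boundary in an open Riemann surface.

\begin{theorem}\label{th:bordered}
Let $\Sigma$ be a compact bordered Riemann surface, and let $Y$ be a complex manifold of dimension $>1$ with a Riemannian metric. Every holomorphic embedding $f\colon\Sigma\to Y$ can be approximated uniformly on $\Sigma$ by continuous injective maps $F\colon\Sigma\to Y$ such that $F|_{\mathring\Sigma}$ is a complete holomorphic embedding.
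\end{theorem}

For immersions into $\C^2$ and embeddings into $\C^3$ see \cite{ADFL}. The main new case is that of embeddings into surfaces, where double points are stable. There, the constructions of bounded curves in \cite{AGL,AG,AF1,AF2} do not control the complex structure. By Theorem \ref{th:bordered}, if $\Sigma$ embeds holomorphically in $\C^2$, then $\mathring\Sigma$ is the complex structure of a complete bounded embedded curve in $\C^2$ whose boundary consists of Jordan curves. This answers the questions raised in \cite[Sect.\ 1]{AF2} on the complex structure of bounded examples, on uniform approximation, and on Jordan boundaries; compare \cite[Problem 1.5]{AG}.

\subsection*{Notation}
We write $\D\subset\C$ and $\B\subset\C^2$ for the open unit disc and ball. A Stein target $Y$ is viewed as a closed submanifold of a Euclidean space. We let $\varpi$ be a holomorphic retraction of a neighbourhood onto $Y$, and $\|\cdot\|_K$ the Euclidean supremum norm on $K$. For standard facts on Stein manifolds we refer to \cite{F}.

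An {\em embedding of a compact set} $K\subset X$ is a holomorphic embedding of a neighbourhood of $K$. Two of them are {\em isotopic on $K$} if they are joined by a continuous family of holomorphic embeddings of one neighbourhood of $K$. If $f$ is an embedding of $K$ and a holomorphic map $g$ is close enough to $f$ on a fixed neighbourhood of $K$, then $\varpi((1-t)f+tg)$ is such an isotopy. For compact sets $K,W\subset P$ and a continuous map $f\colon P\to Y$ we put
\[
 \dist_f(K,W;P)=\inf\{\mathrm{length}(f\circ\gamma):\gamma\text{ is a path in $P$ from $K$ to $W$}\}.
\]

\section{Proof of Theorem \ref{th:main}}

We first record that lower bounds on length are stable under uniform approximation.

\begin{lemma}\label{lem:stable}
Let $E,E_0,E_1$ be compact sets in a Riemannian manifold such that every path in $E$ from $E_0$ to $E_1$ has length $>M$. Then the same holds for suitable neighbourhoods of these three sets. In particular, if $f$ is an embedding of $P$ and $\dist_f(K,W;P)>M$, then $\dist_g(K,W;P)>M$ for every continuous map $g$ close enough to $f$ on $P$.
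\end{lemma}

\begin{proof}
Otherwise there are paths of length $\le M$ for a sequence of shrinking neighbourhoods. Parametrize them with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges to a path in $E$ from $E_0$ to $E_1$ of length $\le M$, a contradiction. For the last assertion, apply this to $f(P)$, $f(K)$, $f(W)$ and a number slightly bigger than $M$.
\end{proof}

In the next two propositions, $X$ and $Y$ are Stein manifolds with $0<\dim X<\dim Y$, the sets $K\subset L\subset X$ are compact and $\Oscr(X)$-convex, and $f$ is an embedding of $L$ in $Y$. They are proved in Sections \ref{sec:long} and \ref{sec:ext}.

\begin{proposition}\label{pr:long}
Let $Y$ carry a Riemannian metric and let $K\subset\mathring L$. There is a compact $\Oscr(X)$-convex set $P\subset\mathring L$ with $K\subset\mathring P$ and the following property. For all $\epsilon,M>0$ there is an embedding $F$ of $P$, isotopic to $f$ on $P$, such that
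\[
 \|F-f\|_P<\epsilon\quad\text{and}\quad\dist_F(K,\partial P;P)>M.
\]
\end{proposition}

\begin{proposition}\label{pr:ext}
Let $Y$ have the density property. Every embedding $h$ of $K$ which is isotopic to $f$ on $K$ can be approximated, uniformly on a neighbourhood of $K$, by embeddings of $L$ which are isotopic to $f$ on $L$.
\end{proposition}

Now let $f\colon X\to Y$ be as in Theorem \ref{th:main}. After enlarging $A$, we may write $A=\{a_j\}_{j\in\N}$ with distinct points $a_j$. Fix a compact $\Oscr(X)$-convex set $K_0$ and a number $\epsilon_0>0$, and put $f_0=f$. We shall find
\begin{itemize}
\item[(a)] compact $\Oscr(X)$-convex sets $K_i$ exhausting $X$, with $K_{i-1}\subset\mathring K_i$,
\item[(b)] embeddings $f_i$ of $K_i$ in $Y$ which are isotopic to $f$ on $K_i$, and
\item[(c)] points $x_i\in K_i$ and numbers $\epsilon_i>0$,
\end{itemize}
satisfying, for all $i\in\N$,
\begin{itemize}
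\item[(i)] $\|f_i-f_{i-1}\|_{K_{i-1}}<\epsilon_{i-1}$,
\item[(ii)] $f_i(x_j)=a_j$ for $j\le i$,
\item[(iii)] $\dist_{f_i}(K_{i-1},\partial K_i;K_i)>1$,
\item[(iv)] $\epsilon_i<\epsilon_{i-1}/2$, and
\item[(v)] every holomorphic map $g\colon X\to Y$ with $\|g-f_i\|_{K_i}<2\epsilon_i$ is an embedding of $K_{i-1}$ and satisfies $\dist_g(K_{i-1},\partial K_i;K_i)>1$.
\end{itemize}

These data prove the theorem. By (i) and (iv), the maps $f_i$ converge to a holomorphic map $F\colon X\to Y$ with $\|F-f_i\|_{K_i}<2\epsilon_i$ for all $i\ge0$. By (ii) its image contains $A$, and by (v) it is an embedding. For every large $i$, a divergent path has $F$-length $>1$ between its first visits to $\partial K_{i-1}$ and to $\partial K_i$. Hence $F$ is complete.

We turn to the step from $i-1$ to $i$. Sums of complete holomorphic vector fields are dense among all holomorphic vector fields on $Y$ (see \cite[Sect.\ 1]{FK}), so finitely many complete fields span $\bigoplus_{j\le i}T_{a_j}Y$. Composing their flows gives a holomorphic family of automorphisms $\Psi_t$, $t\in\C^r$, with $\Psi_0=\mathrm{Id}$. By the implicit function theorem, every $i$-tuple close to $(a_1,\dots,a_i)$ is mapped to $(a_1,\dots,a_i)$ by some $\Psi_t$ with $t$ close to $0$.

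We first find a compact $\Oscr(X)$-convex set $K'\supset K_{i-1}$, a point $x_i\in K'$, and an embedding $h$ of $K'$ which is isotopic to $f$ on $K'$, is as close as desired to $f_{i-1}$ on $K_{i-1}$, and satisfies $h(x_i)=a_i$. If $a_i\in f_{i-1}(K_{i-1})$, take $K'=K_{i-1}$ and $h=f_{i-1}$. Otherwise, pick $x_i\notin K_{i-1}$ and put $K'=K_{i-1}\cup\{x_i\}$. Proposition \ref{pr:ext} gives an embedding $h$ of $K'$, isotopic to $f$ and close to $f_{i-1}$ on $K_{i-1}$, with $a_i\notin h(K_{i-1})$. The set $h(K_{i-1})$ lies in a submanifold of real codimension $\ge2$, so a path in its complement joins $h(x_i)$ to $a_i$. We slide the germ of $h$ at $x_i$ along this path by translations in local charts. This is an isotopy on $K'$, and it achieves $h(x_i)=a_i$.

Choose compact $\Oscr(X)$-convex sets $K\subset\mathring L$ with $K\supset K'$ so large that the sets $K_i$ will exhaust $X$. By Proposition \ref{pr:ext}, we approximate $h$ on $K'$ by an embedding $h'$ of $L$ isotopic to $f$. Composing with some $\Psi_t$, with $t$ small, we arrange that $h'(x_j)=a_j$ for $j\le i$ and $\|h'-f_{i-1}\|_{K_{i-1}}<\epsilon_{i-1}$.

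Now fix $h'$ and apply Proposition \ref{pr:long} to it with $M=2$. This gives a set $K_i=P$ and embeddings $h''$ of $K_i$ arbitrarily close to $h'$ on $K_i$. Put $f_i=\Psi_t\circ h''$, where $t$ is chosen so that (ii) holds. If $h''$ is close enough to $h'$, then $\Psi_t$ is $\mathscr C^1$-close to the identity on a fixed compact neighbourhood of $h'(L)$, and (b), (i), and (iii) follow. Finally, (iv) and (v) hold for small $\epsilon_i$ by the Cauchy estimates and Lemma \ref{lem:stable}. \qed

\section{Proof of Proposition \ref{pr:long}}\label{sec:long}

The first three lemmas construct the model disc. The first one is a variant of the construction in \cite{AGL} in which a coordinate axis is kept fixed.

\begin{lemma}\label{lem:line}
Given $R>1$ and $M,\epsilon>0$, there is a proper holomorphic embedding $e=(e_1,e_2)\colon\C\to\C^2$ such that $|e(\tau)-(\tau,0)|<\epsilon$ on $\cD$, the function $e_1(\tau)/\tau$ is entire and has no zeros, and every path in $e(\C)$ from $\cB$ to $\partial(R\B)$ has Euclidean length $>M$.
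\end{lemma}

\begin{proof}
By \cite[Sect.\ 2]{AGL} there are compact convex sets $\Gamma_1,\dots,\Gamma_m\subset R\B\setminus\cB$ and complex linear functionals $\lambda_j$ such that
\[
 \Gamma_j\subset\{\Re\lambda_j=1\},\qquad E_j:=\cB\cup\Gamma_1\cup\dots\cup\Gamma_{j-1}\subset\{\Re\lambda_j<1\},
\]
and every path from $\cB$ to $\partial(R\B)$ which misses all the $\Gamma_j$ has length $>M$. After a unitary rotation of these sets, no $\lambda_j$ is a multiple of the first coordinate $\zeta$.

Let $Z_0=\C\times\{0\}$. Suppose that $Z_{j-1}$ is a closed curve which misses $\Gamma_1,\dots,\Gamma_{j-1}$ and meets the axis $\{\zeta=0\}$ only at the origin. In the coordinates $(\zeta,\lambda_j)$ consider the automorphism
\[
 \phi_j(\zeta,\lambda_j)=\big(\zeta\exp s(\lambda_j),\,\lambda_j\big).
\]
By Runge's theorem we can choose the polynomial $s$ close to $0$ near $\lambda_j(E_j)$ and close to a large positive constant on $\lambda_j(\Gamma_j)$. Then $\phi_j^{\pm1}$ is close to the identity near $E_j$. Moreover, $\phi_j^{-1}(\Gamma_j)$ is close to the segment $\{0\}\times\lambda_j(\Gamma_j)$, which misses $Z_{j-1}$. Hence $Z_j=\phi_j(Z_{j-1})$ misses $\Gamma_1,\dots,\Gamma_j$, and it meets the axis only at the origin. Take $e(\tau)=\phi_m\circ\dots\circ\phi_1(\tau,0)$.
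\end{proof}

Let $\Pi=\{(z,w)\in\C^2:|z|<2,\ |w|<1\}$. Call an embedding $G=(G_1,G_2)$ of $\cD$ in $\Pi$ {\em admissible} if $G_1(\tau)/\tau$ is holomorphic without zeros on $\cD$ and $|G_1|>1/2$ on $\partial\D$. By Rouch\'e's theorem, $G_1$ then maps the {\em core} $I_G=\cD\cap\{|G_1|\le1/2\}$ biholomorphically onto $\{|z|\le1/2\}$. Given a Riemannian metric $\hgot$ on $\C^2$, put $d(G)=\dist_G(I_G,\partial\D;\cD)>0$.

\begin{lemma}\label{lem:double}
For every $\hgot$ there are admissible embeddings $G$ with $d(G)$ arbitrarily large.
\end{lemma}

\begin{proof}
The map $\tau\mapsto(\tau,0)$ is admissible. It therefore suffices, given an admissible $G$ with $d=d(G)$, to find an admissible $\widetilde G$ with $d(\widetilde G)\ge3d/2$.

Choose $R>1$ such that $G$ embeds $R\cD$ in $\Pi$ and $|G_1|>1/2$ for $1\le|\tau|\le R$. Every path in $G(R\cD)$ from $G(\partial\D)$ to $\{|z|\le1/2\}$ has length $\ge d$. By Lemma \ref{lem:stable} there are neighbourhoods $U\subset\Pi$ of $G(R\cD)$ and $V$ of $G(\partial\D)$ such that
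\begin{equation}\label{eq:UV}
 \text{every path in $U$ from $V$ to $\{|z|\le1/2\}$ has length $>4d/5$.}
\end{equation}
Choose a holomorphic map $\nu=(\nu_1,\nu_2)$ near $R\cD$ with $\det(G',\nu)=1$. Subtracting a constant multiple of $G'$, we may assume that $\nu_1(0)=0$. For small $\delta>0$ the map
\[
 \Theta(\zeta,\omega)=G(\zeta)+\delta\omega\nu(\zeta)
\]
embeds $R\cB$ in $U$, and its first component is $\zeta$ times a function without zeros.

Let $e$ be given by Lemma \ref{lem:line}, with $\epsilon$ small and $M$ large. The component $\Omega$ of $\{|e|<R\}$ containing $\cD$ is bounded, and it is simply connected by the maximum principle. Put $H=\Theta\circ e\colon\overline\Omega\to U$, and measure lengths in $\overline\Omega$ by $H^*\hgot$. The function $H_1(\tau)/\tau$ has no zeros. Since $\epsilon$ is small, $H|_{\cD}$ is admissible, $H(\partial\D)\subset V$, and the core $I$ of $H|_{\cD}$ satisfies $e(I)\subset\B$. Since $\Theta^*\hgot$ is comparable to the Euclidean metric on $R\cB$ and $M$ is large, the distance from $I$ to $\partial\Omega$ exceeds $2d$. Thus the set $S$ of points at distance $\le3d/2$ from $I$ is a compact connected subset of $\Omega$.

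The set $I'=\{\tau\in\Omega\setminus\D:|H_1(\tau)|\le1/2\}$ is closed in $\Omega$. A path from $I$ to $I'$ crosses $\partial\D$, so \eqref{eq:UV}, applied to both of its parts, shows that its length exceeds $8d/5$. Hence $S\cap I'=\varnothing$.

Take a connected neighbourhood of $S$ with real analytic boundary which is relatively compact in $\Omega\setminus I'$, and fill in its holes. We obtain a Jordan domain $\Delta\Subset\Omega$ containing $S$, with $|H_1|>1/2$ on $\partial\Delta$. Let $\psi\colon\cD\to\overline\Delta$ be a Riemann map with $\psi(0)=0$. Then $\widetilde G=H\circ\psi$ is admissible. Its core is $\psi^{-1}(I)$, because $H_1$ already takes every value of modulus $\le1/2$ on $I$. As $S\subset\Delta$, we get $d(\widetilde G)\ge3d/2$.
\end{proof}

The essential point of the next lemma is that $C$ does not depend on $N$.

\begin{lemma}\label{lem:model}
For every $M>0$ there is $C>0$ such that for every $N\in\N$ there are holomorphic functions $p,\beta$ near $\cD$ with the following properties, where $\alpha(\tau)=\tau e^{p(\tau)}$.
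\begin{itemize}
\item[\rm(I)] $p(0)=\beta(0)=0$, and $|p|\le C$ and $|\beta|\le2$ on $\cD$. Furthermore, $\beta$ maps $\cD\cap\{|\beta|\le1/2\}$ biholomorphically onto $\{|z|\le1/2\}$.
\item[\rm(II)] $(\alpha,\beta)$ is an embedding of $\cD$ in $\C^2$.
\item[\rm(III)] Every path $\gamma$ in $\{1/4\le|\tau|\le1\}$ joining the two boundary circles satisfies
\[
 \int_\gamma\Big(\frac1N\Big|\frac{d\alpha}{\alpha}\Big|+|d\beta|\Big)>M.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $\hgot=|dz|^2+N^{-2}|dw|^2$ and an admissible $G$ with $d(G)>3M$. Measure lengths in $\cD$ by $G^*\hgot$, and let $S\Subset\D$ be the set of points at distance $\le3M$ from $I_G$. Cover $S$ by finitely many small round discs centred in $S$, with boundary circles in general position, and fill in the holes of their union. This gives a Jordan domain $\Delta\Subset\D$ containing $S$. Each point of $\partial\Delta$ is joined to $\partial I_G$ by a path of length $\le3M+1$ in the closed annulus $T=\overline\Delta\setminus\mathring I_G$. Since $|G_1|\ge1/2$ on $T$ and $\hgot\ge|dz|^2$, the argument of $G_1$ varies by at most $C_1=6M+2$ along such a path.

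The universal cover of $T$ is a closed strip. Let $\theta$ be a continuous branch of $\arg G_1$ on it, and order both boundary lines by the counterclockwise orientation of the boundary curves. Then $\theta$ increases along the inner line. Suppose that $x$ precedes $y$ on the outer line, and lift the above paths so that they start at $x$ and $y$. Either the lifts meet, or they reach the inner line in the same order. In both cases
\[
 \theta(x)\le\theta(y)+2C_1.
\]
If $y$ is at most one turn ahead of $x$, we can also apply this to $y$ and the translate of $x$ by one turn. Hence the increment of $\arg G_1$ along any positively oriented arc of $\partial\Delta$ lies in $[-2C_1,2\pi+2C_1]$.

Let $\psi\colon\cD\to\overline\Delta$ be a Riemann map, extended to a homeomorphism of the closures, with $\psi(0)=0$. Write $G_1\circ\psi(\tau)=\tau e^{r(\tau)}$. On $\partial\D$ we have $|\Re r|\le\log2$, and we have just seen that $\Im r$ oscillates there by at most $2\pi+2C_1$. By the maximum principle,
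\[
 |r-r(0)|\le C_2:=2\pi+2C_1+2\log2\quad\text{on }\cD.
\]
Choose $t<1$ with $S\subset\psi(t\D)$, and define
\[
 (\beta,q)(\tau)=G(\psi(t\tau)),\qquad p(\tau)=r(t\tau)-r(0)+q(\tau)-q(0).
\]
Then $(\beta,q)$ is admissible, so (I) holds with $C=C_2+2$.

The function $\alpha$ is a nonzero constant multiple of $\beta e^q$. The map $(z,w)\mapsto(ze^w,z)$ is an injective immersion on $\Pi\setminus\{z=0\}$, and $\beta$ has only one zero, which is simple. This proves (II).

By the Schwarz lemma, $|\beta(\tau)|\le2|\tau|$. A path as in (III) therefore ends with a subpath from $\{|\beta|=1/2\}$ to $\partial\D$ on which $|\beta|\ge1/2$. The image of this subpath under $(\beta,q)$ has $\hgot$-length $>3M$. Along it we have $dq=d\alpha/\alpha-d\beta/\beta$, and so
\[
 |d\beta|+\frac{|dq|}N\le3\Big(\frac1N\Big|\frac{d\alpha}\alpha\Big|+|d\beta|\Big).
\]
This proves (III).
\end{proof}

We now transplant the model disc to one face of a polyhedron. Let $X$ and $Y$ be as in Proposition \ref{pr:long}.

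\begin{lemma}\label{lem:face}
Let $f$ be an embedding of a compact $\Oscr(X)$-convex set $P$ in $Y$. Let $\lambda$ be a holomorphic function without critical points near $P$, with $\Re\lambda\le0$ on $P$, and put $W=P\cap\{\Re\lambda=0\}$. Assume that the normal bundle of $f$ has a holomorphic section near $P$ without zeros on $W$. Given a compact set $K\subset P\setminus W$ and $\epsilon,M>0$, there is an embedding $F$ of $P$, isotopic to $f$ on $P$, with $\|F-f\|_P<\epsilon$ and $\dist_F(K,W;P)>M$.
\end{lemma}

\begin{proof}
On a Stein neighbourhood of $P$, Cartan's Theorem B gives a holomorphic vector field $\xi$ with $\xi\lambda=1$, and a lift $\eta$ of the given section to $f^*TY$. The flow $\varphi_a$ of $\xi$ is defined near $P$ for small $a\in\C$, and $\lambda\circ\varphi_a=\lambda+a$. For small $w\in\C$ put
\[
 \sigma(x,w)=\varpi\big(f(x)+w\eta(x)\big).
\]
This is an embedding of $W\times\{0\}$. Hence it is an embedding of $V\times2\delta\cD$ for some compact neighbourhood $V$ of $W$ and all small $\delta>0$.

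Choose $c>0$ such that $P_1=P\cap\{\Re\lambda\ge-2c\}$ lies in $\mathring V\setminus K$, and put $P_0=P\cap\{\Re\lambda\le-c\}$. The sets $P\setminus P_0$ and $P\setminus P_1$ have disjoint closures. Decreasing $\epsilon$, we may assume that their images under $f$ are more than $2\epsilon$ apart. Fix $\delta$ so small that $|\sigma(x,w)-f(x)|<\epsilon/2$ on $P\times2\delta\cD$. There is a constant $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
 |d\lambda|+|dw|/\delta\le\Lambda\,|d\sigma|_\ggot\quad\text{on }V\times2\delta\cD.
\end{equation}
Apply Lemma \ref{lem:model} with $\Lambda(M+1)$ in place of $M$. For large $N$ and $t\in[0,1]$ define, for $x$ near $P$,
\[
 \tau=e^{N\lambda(x)},\qquad y_t(x)=\varphi_{p(t\tau)/N}(x),\qquad F_t(x)=\sigma\big(y_t(x),\delta\beta(t\tau)\big).
\]
Then $F_0=f$. Since $|p|/N\le C/N$, for large $N$ and all $t$ we have $y_t(P_1)\subset V$ and $\|F_t-f\|_P<\epsilon$. In particular, $F_t(P\setminus P_0)$ and $F_t(P\setminus P_1)$ are disjoint. To see that $F_t$ is an embedding of $P$, it thus suffices to treat $P_0$ and $P_1$ separately.

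On a fixed neighbourhood of $P_0$ we have $|\beta(t\tau)|\le2|\tau|\le2e^{-Nc/2}$. Hence $F_t\to f$ there as $N\to\infty$, uniformly in $t$, and $F_t$ is an embedding of $P_0$ for large $N$.

For $P_1$ we use the identity
\begin{equation}\label{eq:key}
 t\,e^{N\lambda(y_t(x))}=\alpha(t\tau).
\end{equation}
Let $t>0$ and $x\in P_1$. The point $F_t(x)$ determines $y_t(x)$ and $\beta(t\tau)$, and hence also $\alpha(t\tau)$. By (II) it determines $\tau$, and therefore $x=\varphi_{-p(t\tau)/N}(y_t(x))$. Similarly, a tangent vector annihilated by $dF_t$ is annihilated by $dy_t$ and $d(\beta(t\tau))$, and hence by $d\tau$, in view of \eqref{eq:key} and (II). It is then annihilated by $d\varphi_a$ with $a=p(t\tau)/N$ held fixed, so it is zero. Thus $F_t$ is an isotopy on $P$.

Put $F=F_1$. For large $N$, every path in $P$ from $K$ to $W$ ends with a subpath in $P_1$ along which $\tau$ crosses the annulus $\{1/4\le|\tau|\le1\}$. By \eqref{eq:key} we have $d(\lambda\circ y_1)=d\alpha/(N\alpha)$ there. By \eqref{eq:Lambda} and (III), the image of this subpath under $F$ has length $>M+1$.
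\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:long}]
Let $X'$ be a Stein Runge neighbourhood of $L$ on which $f$ is an embedding. We use Forstneri\v c's theorem \cite[Theorems I and 2.1]{F03}: a Stein manifold carries holomorphic functions without critical points, and these approximate any noncritical holomorphic function given near a compact holomorphically convex set.

Fix $x\in\partial L$. Choose a holomorphic section $\eta$ of the normal bundle of $f$ over $X'$ with $\eta(x)\ne0$, and put $E=K\cup(L\cap\{\eta=0\})$. There are $u,v\in\Oscr(X')$ with $u(x)=v(x)=1$, such that $u$ vanishes on $\{\eta=0\}$ and $\|v\|_K<1$. The functions $uv^j$ show that $x$ is not in the $\Oscr(X')$-hull $\widehat E$ of $E$. The set $\widehat E\cup\{x\}$ is $\Oscr(X')$-convex. Take a noncritical function, add a large negative constant to it near $\widehat E$ and a large positive one near $x$, and approximate. This gives a noncritical $\lambda\in\Oscr(X')$ with $\Re\lambda<0$ on $E$ and $\Re\lambda(x)>0$.

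By compactness, finitely many such functions satisfy $\max_j\Re\lambda_j>0$ on $\partial L$. Put
\[
 P=\{x\in L:\Re\lambda_j(x)\le0\text{ for all }j\},\qquad W_j=P\cap\{\Re\lambda_j=0\}.
\]
Then $P\subset\mathring L$ is $\Oscr(X)$-convex, $K\subset\mathring P$, and $\partial P\subset\bigcup_jW_j$. For each $j$, the normal bundle of $f$ has a section without zeros on $W_j$. The same holds for every embedding isotopic to $f$ on $P$, because by the Oka--Grauert principle its normal bundle is holomorphically isomorphic to that of $f$ near $P$.

We may therefore apply Lemma \ref{lem:face} to $W_1,W_2,\dots$ in turn. Each perturbation is as small as we wish on all of $P$. By Lemma \ref{lem:stable}, it can be chosen to preserve the estimates already obtained for the earlier faces.
\end{proof}

\section{Proofs of Theorem \ref{th:convex} and Proposition \ref{pr:ext}}\label{sec:ext}

We use Rossi's local maximum principle \cite{R} in the following form.
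\begin{itemize}
\item[$(*)$] Let $H$ be the polynomial hull of a compact set $E\subset\C^n$, and let $y\in H\setminus E$. If a neighbourhood of $y$ in $H$ lies in a complex submanifold $S$, then no smooth strictly plurisubharmonic function on $S$ near $y$ has a local maximum on $H$ at $y$.
\end{itemize}
Indeed, such a function extends to a strictly plurisubharmonic function near $y$ in $\C^n$. Note that $\Oscr(Y)$-hulls are polynomial hulls in the ambient Euclidean space.

\begin{lemma}\label{lem:hull}
Let $f$ be an embedding of a compact set $L\subset X$ in $Y$, and let $K\subset L$ be compact and $\Oscr(X)$-convex.
\begin{itemize}
\item[\rm(a)] If the hull of $f(K)$ lies in $f(L)$, then $f(K)$ is $\Oscr(Y)$-convex.
\item[\rm(b)] If $K\subset\mathring L$ and $f(K)$ is $\Oscr(Y)$-convex, then so is $g(K)$ for every holomorphic map $g$ close enough to $f$ on a fixed neighbourhood of $L$.
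\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that the hull contains $f(x)$ with $x\in L\setminus K$. Choose a smooth strictly plurisubharmonic function $\rho$ on $X$ with $\rho<0$ on $K$ and $\rho(x)>0$. The maximum of $\rho\circ f^{-1}$ on the hull contradicts $(*)$.

(b) Take a Stein Runge neighbourhood $T$ of $f(K)$ whose closure misses $f(\partial L)$. For $g$ close to $f$, the set $g(L)\cap T$ is a closed submanifold of $T$ containing $g(K)$. It therefore contains the hull of $g(K)$, and (a) applies.
\end{proof}

The next lemma bounds a hull in terms of the number of points in the fibres of a proper map.

\begin{lemma}\label{lem:fibres}
Let $F\colon X'\to B$ be a proper holomorphic map from a complex manifold of dimension $k$ to an open ball $B\subset\C^n$, with at most $m$ points in each fibre. Let $\rho<0$ be a smooth strictly plurisubharmonic function on $X'$, and let $K\subset\{\rho\le-a\}$ be compact, where $a>0$. Then the polynomial hull $H$ of $F(K)$ lies in $F(\{\rho\le-a/m^{k+1}\})$.
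\end{lemma}

\begin{proof}
By Remmert's theorem, $Z_0=F(X')$ is a closed analytic subset of $B$, so $H\subset Z_0$. There are closed analytic sets $Z_0\supset Z_1\supset\dots\supset Z_{k+1}=\varnothing$, with $\dim Z_j\le k-j$, such that $S_j=Z_j\setminus Z_{j+1}$ is smooth and $F\colon F^{-1}(S_j)\to S_j$ is an unbranched holomorphic covering. Indeed, since $F$ is finite, we can let $Z_{j+1}$ consist of the singular locus of $Z_j$ together with the images of the singular locus, the components of dimension $<k-j$, and the ramification locus of the reduced space $F^{-1}(Z_j)$. The function
\[
 s(y)=\sum_{x\in F^{-1}(y)}\rho(x)
\]
is then negative, smooth, and strictly plurisubharmonic on each $S_j$.

Put $a_j=a/m^j$ and $E_j=F(\{\rho\le-a_j\})$. These sets are closed in $B$, they increase with $j$, and they contain $F(K)$. We show by induction that $H\setminus Z_j\subset E_j$. This is clear for $j=0$, and the case $j=k+1$ is the lemma.

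Assume it for some $j\le k$. We claim that $s\le-a_j$ on $H\cap S_j$. Suppose instead that $s(y_0)>-a_j$ at some $y_0\in H\cap S_j$. Choose $c\in\Oscr(B)$ vanishing on $Z_{j+1}$, with $c(y_0)\ne0$ and $|c|\le1$ on $H$. For small $\epsilon>0$ the function $u=s+\epsilon\log|c|$ satisfies $u(y_0)>-a_j$. It tends to $-\infty$ at $Z_{j+1}$, so it attains its maximum on $H\cap S_j$ at a point $y_1$. There $s(y_1)\ge u(y_1)>-a_j$. As $\rho<0$, every preimage $x$ of $y_1$ satisfies $\rho(x)>-a_j$, that is, $y_1\notin E_j$. By the induction hypothesis, a neighbourhood of $y_1$ in $H$ lies in $S_j\setminus F(K)$. This contradicts $(*)$ and proves the claim.

Since $s$ is a sum of at most $m$ terms, every point of $H\cap S_j$ has a preimage at which $\rho\le-a_j/m$. Hence $H\setminus Z_{j+1}\subset E_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
Let $f$ be the given embedding, and put $k=\dim X$ and $m=k+1$.

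Assume first that $Y=\C^n$. Choose a smooth strictly plurisubharmonic exhaustion function $\rho$ on $X$ such that $\rho\le-a<0$ on $K$, the number $0$ is a regular value, and $f$ is an embedding of the closure of $X_0=\{\rho<0\}$. The set $Q=\{\rho\le-a/m^{k+1}\}\subset X_0$ is a compact neighbourhood of $K$.

By the theorem of Bishop and Narasimhan, proper holomorphic maps from a $k$-dimensional Stein manifold to $\C^{k+1}$ are dense among all holomorphic maps (see \cite[Theorem 2.4.1]{F}). As $n\ge k+1$, there is a proper holomorphic map $F_0\colon X_0\to\C^n$ as close to $f$ as desired on a fixed neighbourhood of $Q$. Take a ball $B\supset F_0(K)$ centred at the origin, and an open set $X_1\Subset X_0$ containing $F_0^{-1}(2\overline B)$.

Embed $X$ in a Euclidean space, and let $\mathcal V$ be the space of polynomial maps of degree $\le m$ from that space to $\C^n$. These maps take arbitrary values at any $m+1$ distinct points. Hence the tuples $(v,x_0,\dots,x_m)\in\mathcal V\times X_0^{m+1}$ for which the $x_j$ are distinct and have the same image under $F_0+v$ form a manifold of dimension
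\[
 \dim\mathcal V+(m+1)k-mn\le\dim\mathcal V+(k+2)k-(k+1)^2<\dim\mathcal V.
\]
So for almost every $v$, the fibres of $F=F_0+v$ have at most $m$ points. If $v$ is also small, then $F$ is an embedding of $Q$, $F(K)\subset B$, and $F\colon X_1\cap F^{-1}(B)\to B$ is proper. By Lemma \ref{lem:fibres} the hull of $F(K)$ lies in $F(Q)$, and by Lemma \ref{lem:hull}(a) it equals $F(K)$.

Now let $Y\subset\C^n$ be any closed submanifold. Let $U$ be a Stein neighbourhood of $K$ on which $f$ is an embedding. Let $\widetilde X\subset U\times\C^n$ be a holomorphic subbundle complementary to $f^*TY$, and identify $U$ with its zero section. Then $\widetilde X$ is a Stein manifold of dimension $<n$. Near $K$, the map $\tilde f(x,v)=f(x)+v$ is an embedding transverse to $Y$, and $\tilde f^{-1}(Y)=U$ there.

Apply the first case to a small compact $\Oscr(\widetilde X)$-convex neighbourhood $\widetilde K$ of $K$. We get $\widetilde F$ close to $\tilde f$ near $\widetilde K$, with $\widetilde F(\widetilde K)$ polynomially convex. Fix a small compact neighbourhood $L$ of $\widetilde K\cap U$ in $U$. If the approximation is close enough, the implicit function theorem gives a holomorphic section $s$ of $\widetilde X$ near $L$, close to zero, such that $F=\widetilde F\circ s$ maps into $Y$ and
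\[
 s(K)\subset\widetilde K\cap\widetilde F^{-1}(Y)\subset s(L).
\]
Then $F$ is an embedding of $L$ close to $f$. The hull of $F(K)$ lies in $\widetilde F(\widetilde K)\cap Y\subset F(L)$, and Lemma \ref{lem:hull}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ext}]
The hypotheses persist when $K$ and $L$ are replaced by small compact $\Oscr(X)$-convex neighbourhoods, so it suffices to approximate on $K$. By Theorem \ref{th:convex}, after a small isotopy of $f$ we may assume that $f(L)$ is $\Oscr(Y)$-convex. Then so is $f(K)$, by Lemma \ref{lem:hull}(a).

Let $f_t$ be an isotopy on $K$ from $f$ to $h$. We approximate it by a polynomial in $t$ and compose with $\varpi$. This gives a nearby isotopy $\hat f_t$ which is holomorphic in $t$ near $[0,1]\subset\C$. For a thin closed rectangle $D$ containing $[0,1]$ in its interior, the map $(t,x)\mapsto(t,\hat f_t(x))$ is an embedding of $D\times K$ in $\C\times Y$. By Theorem \ref{th:convex}, we approximate it by an embedding $G=(G_1,G_2)$ such that $G(D\times K)$ is holomorphically convex.

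For $t$ near $[0,1]$ and $x$ near $K$, the equation $G_1(s,x)=t$ has a unique solution $s=s(t,x)\in D$, which is holomorphic and close to $t$. Put $g_t(x)=G_2(s(t,x),x)$. This is an isotopy close to $f_t$ on a fixed neighbourhood of $K$, and
\[
 \{t\}\times g_t(K)=G(D\times K)\cap(\{t\}\times Y).
\]
Hence every $g_t(K)$ is $\Oscr(Y)$-convex. If the approximations are close enough, Lemma \ref{lem:hull}(b) shows that the isotopy $\varpi((1-t)f+tg_0)$ from $f$ to $g_0$ has the same property. It is also holomorphic in $t$.

The velocity $\partial_tg_t$ is a holomorphic vector field along the locally closed submanifold $\{(t,g_t(x))\}\subset\C\times Y$. By Siu's theorem on Stein neighbourhoods \cite{S} and Cartan's extension theorem, it extends to a time-dependent holomorphic vector field on a neighbourhood. Its flow $\psi_t$ is defined near $g_0(K)$ for $t\in[0,1]$, and $\psi_t\circ g_0=g_t$.

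We now apply the Anders\'en--Lempert theorem in the form due to Forstneri\v c--Rosay \cite{FR} and Varolin \cite{V1}; see \cite[Theorem 1.5]{FK} and the comment following it. It states the following. Let $\psi_t$ be an isotopy of injective holomorphic maps near a compact set $E\subset Y$, with $\psi_0=\mathrm{Id}$ and every $\psi_t(E)$ holomorphically convex. Then $\psi_1$ is a uniform limit on $E$ of automorphisms of $Y$ which are isotopic to the identity through automorphisms.

We obtain such an automorphism $\Phi_2$ with $\Phi_2\circ g_0$ close to $g_1$ on $K$. The same argument then gives $\Phi_1$ with $\Phi_1\circ f$ as close to $g_0$ on $K$ as we wish. The map $\Phi_2\circ\Phi_1\circ f$ is an embedding of $L$, isotopic to $f$ on $L$, which approximates $h$ on $K$.
\end{proof}

\section{Proof of Theorem \ref{th:bordered}}

By Siu's theorem \cite{S} we may replace $Y$ by a Stein neighbourhood of $f(\Sigma)$. The main step is the following version of Lemma \ref{lem:face}, in which the whole boundary is a single face.

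\begin{lemma}\label{lem:bordered}
Given an embedding $f$ of $\Sigma$ in $Y$, a compact set $K\subset\mathring\Sigma$, and $\epsilon,M>0$, there is an embedding $F$ of $\Sigma$ with $\|F-f\|_\Sigma<\epsilon$ and $\dist_F(K,\partial\Sigma;\Sigma)>M$.
\end{lemma}

\begin{proof}
By Ahlfors \cite{A} and Schwarz reflection, there is a nonconstant holomorphic function $\ell$ near $\Sigma$ with $|\ell|=1$ on $\partial\Sigma$. It has neither zeros nor critical points on a compact neighbourhood $V$ of $\partial\Sigma$. Let $c_0=0$, and let $c_1,\dots,c_s\in\D$ be the critical values of $\ell$ on $\Sigma$.

The normal bundle of $f$ is trivial. As in the proof of Lemma \ref{lem:face}, we find $\delta>0$ and an embedding $\sigma$ of $\Sigma\times2\delta\cD$ in $Y$ with $|\sigma(x,w)-f(x)|<\epsilon/2$. After shrinking $V$, there is a constant $\Lambda$ for which \eqref{eq:Lambda} holds with $d\ell/\ell$ in place of $d\lambda$. Take $C,p,\beta$ from Lemma \ref{lem:model}, with $2\Lambda(M+1)$ in place of $M$ and with $N$ large.

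We first arrange that $p(c_j^N)=0$ for all $j$. For large $N$, the points $z_j=\beta(c_j^N)$ satisfy $|z_j|\le1/4$. By (I), the function $p\circ\beta^{-1}$ is holomorphic and bounded by $C$ on $\{|z|\le1/2\}$. Let $u$ be its Lagrange interpolation polynomial at the distinct points among the $z_j$. Cauchy's formula for divided differences gives $|u|,|u'|\le C'$ on $2\cD$, where $C'$ depends only on $C$ and $s$. Replace $p$ by $p-u\circ\beta$. This composes $(\alpha,\beta)$ with an automorphism of $\C^2$, so (II) persists. We now have $|p|\le C+C'$, and for $N\ge2C'$ condition (III) holds with the bound $\Lambda(M+1)$.

The map $\chi(\zeta)=\zeta\exp(p(\zeta^N)/N)$ fixes every $c_j$, and it tends to the identity uniformly on $\cD$ as $N\to\infty$. It therefore lifts to a holomorphic map $y$ near $\Sigma$, with values in the ambient surface, such that
\[
 \ell\circ y=\chi\circ\ell\quad\text{and}\quad y\to\mathrm{Id}\text{ uniformly on }\Sigma.
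\]
Indeed, away from the critical points we use the local inverses of $\ell$. Near a critical point, in a coordinate $z$ with $\ell=c_j+z^m$, we take
\[
 y=z\Big(\frac{\chi(c_j+z^m)-c_j}{z^m}\Big)^{1/m},
\]
where the quotient is holomorphic and tends to $1$. These local lifts are close to the identity, so they agree on overlaps.

Put $\tau=\ell^N$ and $F=\sigma(y,\delta\beta(\tau))$. Then $\|F-f\|_\Sigma<\epsilon$ for large $N$, and $(\ell\circ y)^N=\alpha(\tau)$.

Suppose that $F(x)=F(x')$. Then $y(x)=y(x')$, so $x$ and $x'$ are close to each other. By (II) we have $\tau(x)=\tau(x')$, and the identity $\ell\circ y=\ell\,e^{p(\tau)/N}$ gives $\ell(x)=\ell(x')$. If $x\in V$, it follows that $x=x'$, since $\ell$ is locally injective there. Outside $V$ the same follows because, by the Cauchy estimates, $y$ is an embedding of a fixed neighbourhood of $\overline{\Sigma\setminus V}$ for large $N$. Likewise, $dF=0$ would imply $dy=0$ and $d\tau=0$; the former is impossible outside $V$, and the latter in $V$. Thus $F$ is an embedding of $\Sigma$.

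Finally, for large $N$, a path from $K$ to $\partial\Sigma$ ends with a subpath along which $\tau$ crosses $\{1/4\le|\tau|\le1\}$ and $y$ takes values in $V$. There $d(\ell\circ y)/(\ell\circ y)=d\alpha/(N\alpha)$. By \eqref{eq:Lambda} and (III), the image of this subpath has length $>M+1$.
\end{proof}

Fix a distance function on $\Sigma$ and an exhaustion of $\mathring\Sigma$ by compact sets $K_j$. Starting from $f_0=f$, Lemma \ref{lem:bordered} gives embeddings $f_j$ of $\Sigma$, each as close to the previous one as we wish, with $\dist_{f_j}(K_j,\partial\Sigma;\Sigma)>j$. By Lemma \ref{lem:stable}, we also have $\dist_{f_j}(K_j,V_j;\Sigma)>j$ for a compact neighbourhood $V_j$ of $\partial\Sigma$ in $\Sigma$.

Every continuous map which is holomorphic on $\mathring\Sigma$ and close enough to $f_j$ on $\Sigma$ satisfies the same inequality, is an immersion on $K_j$, and separates points at distance $\ge1/j$. We choose the successive perturbations so small that the $f_j$ converge uniformly to a map $F$, as close to $f$ as desired, which has these three properties for every $j$. Then $F$ is injective on $\Sigma$ and is a holomorphic immersion on $\mathring\Sigma$. A divergent path in $\mathring\Sigma$ runs from $K_j$ to $V_j$ for all large $j$, so its image has infinite length. \qed

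\end{document}
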